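\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Ord}{\mathrm{Ord}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{The functorial factorization problem is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

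\begin{abstract}
Quillen's axioms for a model category, like Salce's notion of a complete cotorsion pair, require that morphisms can be factored. Many applications need the factorizations to be functorial. We prove that functoriality is automatic in all locally presentable categories if and only if the Weak Vop\v{e}nka Principle (WVP) holds. The question is therefore undecidable, provided that WVP is consistent. Under WVP, every cotorsion pair over every ring is functorially complete. In ZFC alone, we construct a complete and cocomplete model category that has no functorial factorization, and we show that precovers and preenvelopes of modules, for any class closed under summands that provides them, can be chosen functorially.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_Intro}

Two classes $\cA$ and $\cB$ of modules over a ring $R$ form a \textbf{cotorsion pair} (Salce~\cite{Salce}) if $\cA$ is the left $\Ext^1_R$-orthogonal of $\cB$ and $\cB$ is the right $\Ext^1_R$-orthogonal of $\cA$. The pair is \textbf{complete} if each module $M$ fits into exact sequences
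\[
0\to B\to A\to M\to 0
\qquad\text{and}\qquad
0\to M\to B'\to A'\to 0
\]
with $A,A'\in\cA$ and $B,B'\in\cB$. Following Hovey~\cite{HoveyCot}, it is \textbf{functorially complete} if these sequences can be made to depend functorially on $M$.\footnote{Functors are never required to be additive. That would be too much to ask: an additive functor cannot embed $\mathbb{Z}/2$ into a divisible group.}

Both are factorization properties. For a class $\mathcal{H}$ of morphisms in a category, let $\mathcal{H}^\square$ and ${}^\square\mathcal{H}$ be the classes of morphisms with the right and the left lifting property against $\mathcal{H}$. Call $(\cL,\cR)$ a \textbf{lifting pair} if
\[
\cL={}^\square\cR \qquad\text{and}\qquad \cR=\cL^\square .
\]
It is a \textbf{weak factorization system} if every morphism can be written as $r\ell$ with $\ell\in\cL$ and $r\in\cR$. It has a \textbf{functorial factorization} if there are a functor $F$ on the category of arrows and natural transformations $\mathrm{dom}\to F\to\mathrm{cod}$ that factor every arrow in this way. A cotorsion pair determines the lifting pair
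\begin{equation}\label{eq_Hovey}
\big(\text{monomorphisms with cokernel in }\cA,\ \ \text{epimorphisms with kernel in }\cB\big),
\end{equation}
and a model structure determines two weak factorization systems.

Quillen~\cite{Quillen} asked only that factorizations exist, whereas the standard texts of Hovey~\cite{HoveyBook} and Hirschhorn~\cite{Hirschhorn} put functoriality into the definition of a model category. For a lifting pair generated by a \emph{set} in a locally presentable category, the small object argument gives a functorial factorization; for cotorsion pairs this is the construction of Eklof--Trlifaj~\cite{ET}. We use the name \textbf{Functorial Factorization Problem} for the question whether \emph{every} model structure on a locally presentable category (such as a category of modules, of complexes, or of presheaves) admits functorial factorizations. We solve it as follows.

\begin{theorem}\label{thm_Main}
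The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item\label{m_WVP} The Weak Vop\v{e}nka Principle (WVP).
\item\label{m_Pair} Every lifting pair in a locally presentable category has a functorial factorization.
\item\label{m_WFS} Every weak factorization system in a locally presentable category has a functorial factorization.
\item\label{m_Model} Every model structure on a locally presentable category admits functorial factorizations.
\item\label{m_Aut} For every weak factorization system on the category of $2$-globular sets, every automorphism of an object $Y$ lifts to an automorphism of $Z$ for at least one factorization $\emptyset\to Z\to Y$.
\end{enumerate}
\end{theorem}

WVP, introduced by Ad\'{a}mek--Rosick\'{y}--Trnkov\'{a}~\cite{ART}, says that $\Ord^{\mathrm{op}}$ has no full embedding into the category of graphs. Wilson~\cite{Wilson} proved that it is equivalent to the large cardinal principle ``$\Ord$ is Woodin''. Thus it holds in $V_\delta$ when $\delta$ is a Woodin cardinal, and it fails if there are no measurable cardinals.

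\begin{corollary}
If WVP is consistent, then the Functorial Factorization Problem is independent of the usual axioms of set theory. The answer is negative if $V=L$.
\end{corollary}

Theorem~\ref{thm_Main} rests on three results. The first is the only place where large cardinals are used. It is a short argument with elementary embeddings, and is proved in the Appendix. A \textbf{tower} is an inverse system $\langle Z_\xi:\xi\in\Ord\rangle$ with $Z_\lambda=\lim_{\xi<\lambda}Z_\xi$ for all limit ordinals $\lambda$.

\begin{lemma}\label{lem_Tower}
Assume WVP. For every tower $\langle Z_\xi\rangle$ in a locally presentable category there is a $\kappa$ such that, for all $\mu\ge\kappa$,  the projection $Z_\mu\to Z_\kappa$ has a section.
\end{lemma}

The second result turns these sections into a single functor on the whole category. No set of generators is available, so we build the functor on larger and larger small subcategories. At each stage we keep control of both its left and its right Kan extension.

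\begin{theorem}\label{thm_Positive}
Assume WVP. Then every lifting pair in a locally presentable category has a functorial factorization.
\end{theorem}

\begin{corollary}\label{cor_Cotorsion}
Assume WVP. Then every cotorsion pair of modules, over any ring, is functorially complete.
\end{corollary}

The closest earlier result is due to Cox~\cite{Cox}. He showed that under Vop\v{e}nka's Principle, together with $\Diamond$ on all stationary sets, every cotorsion pair over a hereditary ring is generated by a set, and is therefore complete. With the theorem of Eklof--Shelah~\cite{ES}, this showed that Salce's problem for abelian groups is undecidable. Our argument does not pass through generation by a set. Also related is the work of Ad\'{a}mek--Rosick\'{y}~\cite{ARinj}, who obtained weak reflections into arbitrary injectivity classes from a weakening of Vop\v{e}nka's Principle.

The third result is a counterexample. For a category $\cV$, a \textbf{$\cV$-graph} is a set of vertices together with an object of $\cV$ for each ordered pair of vertices.

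\begin{theorem}\label{thm_Negative}
Let $\cV$ be a complete and cocomplete category with objects $\langle G_\gamma:\gamma\in\Ord\rangle$ such that a morphism $G_\gamma\to G_\delta$ exists if and only if $\gamma\ge\delta$. Then there are a weak factorization system on the category of $\cV$-graphs, an object $Y$, and an involution of $Y$ that does not lift to an automorphism of $Z$ for any factorization $\emptyset\to Z\to Y$.
\end{theorem}

If WVP fails, $\cV$ can be the category of directed multigraphs. If local presentability is not required, a suitable $\cV$ exists outright.

\begin{corollary}[ZFC]\label{cor_ZFC}
There is a locally small, complete and cocomplete model category that does not admit functorial factorizations. Its objects are the sets $X$ equipped with a function $d:X\times X\to\Ord\cup\{\infty\}$, and its morphisms are the functions that do not increase $d$.
\end{corollary}

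We know of no earlier proof that such a model category exists. The usual candidates have been pro-categories, where the factorizations of Isaksen~\cite{Isaksen} are not functorial as constructed; but functorial ones were later found in important cases by Chorny~\cite{Chorny} and Barnea--Schlank~\cite{BS}.

We also show that for ordinary approximations of modules no extra axiom is needed. A homomorphism $M\to X$ with $X\in\cX$ is an \textbf{$\cX$-preenvelope} if every homomorphism from $M$ to a member of $\cX$ factors through it, and $\cX$ is \textbf{preenveloping} if every module has one. \textbf{Precovers} are dual.

\begin{theorem}[ZFC]\label{thm_Approx}
Let $\cX$ be a class of $R$-modules closed under isomorphisms and direct summands. If $\cX$ is preenveloping, then there are a functor $F:R\text{-}\mathrm{Mod}\to\cX$ and a natural transformation $\eta:\mathrm{Id}\to F$ such that every $\eta_M$ is an $\cX$-preenvelope. The dual statement holds for precovering classes.
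\end{theorem}

This contrasts with minimal approximations, which need not be natural~\cite{AHRT}.

Section~\ref{sec_Prelims} collects preliminaries. Section~\ref{sec_Approx} proves Theorem~\ref{thm_Approx}; it is the most elementary part and is not used later. Section~\ref{sec_Main} proves Theorems~\ref{thm_Positive}, \ref{thm_Negative} and~\ref{thm_Main}. Section~\ref{sec_Open} contains generalizations and questions, and Appendix~\ref{app_Tower} proves Lemma~\ref{lem_Tower}.

\section{Preliminaries}\label{sec_Prelims}

Since our statements quantify over classes, we work in G\"odel--Bernays set theory with global choice (GBC), which is conservative over ZFC. Every recursion below has sets as its values. The proofs of Theorem~\ref{thm_Approx} and Corollary~\ref{cor_ZFC} use only definable classes and no global choice, so they are proofs in ZFC. All categories are locally small. For locally presentable categories we follow \cite{AR}, and for model categories \cite{Hirschhorn}, except that functoriality is not part of the definition.

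We use the standard closure properties of lifting pairs.

\begin{fact}\label{fact_Closure}
Let $(\cL,\cR)$ be a lifting pair in a complete and cocomplete category. Then $\cL$ is closed under pushouts and transfinite compositions. The class $\cR$ is closed under products, pullbacks, and composites of continuous well-ordered inverse systems. If each member of a set of morphisms $Z_i\to Z$ is in $\cR$, then so is the morphism from their fibre product to $Z$.
\end{fact}

\begin{lemma}\label{lem_CotorsionPair}
For every cotorsion pair $(\cA,\cB)$ of modules, the pair $(\cL,\cR)$ in \eqref{eq_Hovey} is a lifting pair.
\end{lemma}

\begin{proof}
This is well known (cf.~\cite{HoveyCot}). Consider a square from a monomorphism $K\to M$ with cokernel $A\in\cA$ to an epimorphism $E\to N$ with kernel $B\in\cB$. Then $(M\times_NE)/K$ is an extension of $A$ by $B$, and a splitting of it gives a lift.

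Suppose $g\in\cL^\square$. Lifting against $0\to R$ shows that $g$ is onto. For $A\in\cA$, take $0\to\Omega\to P\to A\to0$ with $P$ projective. Every map $\Omega\to\ker g$ extends to $P$, so $\Ext^1_R(A,\ker g)=0$. Hence $g\in\cR$. The inclusion ${}^\square\cR\subseteq\cL$ is dual, using injective modules.
\end{proof}

Let $\cC$ be a full subcategory of a category $\cI$. A \textbf{$\cC$-route} for a morphism $\varphi:a\to b$ is a factorization $a\to c\to b$ of $\varphi$ with $c\in\cC$. A morphism of routes is a morphism $c\to c'$ under $a$ and over $b$. Call $\cC$ \textbf{tight} if any two $\cC$-routes for the same morphism are joined by a zigzag of morphisms of $\cC$-routes.

\begin{lemma}\label{lem_Tight}
Every skeletal locally presentable category $\cI$ is the union of a continuous increasing chain $\langle\cC_\alpha:\alpha\in\Ord\rangle$ of small tight full subcategories, with $\cC_0=\emptyset$.
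\end{lemma}

\begin{proof}
The category $\cI$ is well-powered and co-well-powered and has (strong epi, mono)-factorizations \cite[1.56, 1.58, 1.61]{AR}. So it is the union of such a chain of small subcategories closed under subobjects and quotients. Any $\cC$ with these closure properties is tight. Indeed, given a route $a\to c\to b$ for $\varphi$, let $c_1$ be the image of $a\to c$ and let $c_2$ be the image of $c_1\to b$. Then $c\leftarrow c_1\to c_2$ is a zigzag of $\cC$-routes. The route through $c_2$ is the image factorization of $\varphi$, which is unique up to isomorphism.
\end{proof}

\section{Proof of Theorem \ref{thm_Approx}}\label{sec_Approx}

Suppose $\cX$ is preenveloping. A product of members of $\cX$ is a direct summand of its preenvelope, so $\cX$ is closed under products. Write $\|N\|=|N|+|R|+\aleph_0$.

For each cardinal $\mu$, let $e(\mu)\ge\mu$ be least such that every module of size $\le\mu$ has an $\cX$-preenvelope of size $\le e(\mu)$. For an infinite cardinal $\lambda$, put
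\[
\mu^\lambda_\xi=e\Big(\big(2+\sup_{\zeta<\xi}\mu^\lambda_\zeta\big)^{2^\lambda}\Big)\quad\text{for }\xi\le(2^\lambda)^+,
\qquad
h(\lambda)=\mu^\lambda_{(2^\lambda)^+}.
\]
A \textbf{chart} on a module $M$ is a functor $\tau$ from the poset of submodules of $M$ to $\cX$, together with natural homomorphisms $\iota_N:N\to\tau(N)$, such that the underlying set of each $\tau(N)$ is a cardinal $\le h(\|N\|)$. The charts on $M$ form a set. Since the bound on $\tau(N)$ does not depend on $M$, a chart can be pulled back along any embedding into $M$.

The next lemma is the heart of the proof. The device of passing from $N$ to the first set that contains it is the one behind the prediction strategy of Hardin--Taylor~\cite{HT}.

\begin{lemma}\label{lem_Chart}
For every homomorphism $\varphi:M\to X$ with $X\in\cX$, there is a chart on $M$ such that $\varphi$ factors through $\iota_M$.
\end{lemma}

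\begin{proof}
Well-order the submodules of $M$ so that $\|\cdot\|$ is non-decreasing. For a submodule $N$, let $N^*$ be the first submodule containing $N$. Then $\|N^*\|=\|N\|$ and $N^{**}=N^*$. Let $\mathbb{D}$ be the set of all $N^*$, and let $\trianglelefteq$ be the transitive relation on $\mathbb{D}$ generated by
\[
N^*\trianglelefteq D\qquad\text{whenever } N\subseteq D\in\mathbb{D}.
\]
This relation is reflexive. It is contained in the well-order, because $N\subseteq D$ implies that $N^*$ comes no later than $D$. So it is a well-founded partial order. If $N\subseteq N'$, then $N\subseteq N'^*$, and so $N^*\trianglelefteq N'^*$. Each $D\in\mathbb{D}$ has at most $2^{\|D\|}$ submodules, and $D'\trianglelefteq D$ implies $\|D'\|\le\|D\|$. Hence $D$ has at most $2^{\|D\|}$ predecessors, and its rank $\rho(D)$ is below $(2^{\|D\|})^+$.

By recursion we define a functor $H:(\mathbb{D},\trianglelefteq)\to\cX$, a cocone $H(D)\to X$, and maps $i_D:D\to H(D)$ whose composite to $X$ is $\varphi\restriction D$. Let $U(D)$ be the quotient of
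\[
D\oplus\colim_{D'\triangleleft D}H(D')
\]
that identifies $x$ with $i_{N^*}(x)$ whenever $x\in N\subseteq D$ and $N^*\ne D$. The maps into $X$ defined so far, together with $\varphi\restriction D$, induce a map $U(D)\to X$. Let $U(D)\to H(D)$ be an $\cX$-preenvelope of least size, with a cardinal as underlying set, and extend the map into $X$ over $H(D)$. The maps $i_D$ and $H(D')\to H(D)$ are the evident composites.

If $\|D\|\le\lambda$, then induction on $\rho(D)$ gives $|H(D)|\le\mu^\lambda_{\rho(D)}\le h(\lambda)$. Put $\tau(N)=H(N^*)$ and $\iota_N=i_{N^*}\restriction N$. The identifications made in $U(D)$ say that $\iota$ is natural. So $\tau$ is a chart, and $\varphi$ factors through $\iota_M$ because $M^*=M$.
\end{proof}

Now define
\[
F(M)=\prod_{(K,\tau)}\tau(M/K),
\]
where $K$ ranges over the submodules of $M$ and $\tau$ over the charts on $M/K$. Let $\eta_M$ have components $M\to M/K\to\tau(M/K)$. Then $F(M)\in\cX$, and $\eta_M$ is a preenvelope by Lemma~\ref{lem_Chart}, using the factors with $K=0$.

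Let $g:M\to M'$ be a homomorphism and let $(K',\tau')$ be an index for $F(M')$. Put $K=g^{-1}K'$, and let $\tau$ be the pullback of $\tau'$ along the induced embedding $\bar g:M/K\to M'/K'$. Define the $(K',\tau')$-component of $F(g)$ to be
\[
F(M)\longrightarrow\tau(M/K)=\tau'(\operatorname{im}\bar g)\longrightarrow\tau'(M'/K').
\]
Pullback of charts respects identities and composition, and each chart is a functor. Hence $F$ is a functor. Naturality of $\eta$ follows from naturality of the maps $\iota$.

For precovers, reverse all arrows. A chart now assigns a module $\tau(Q)\in\cX$ and a map $\tau(Q)\to Q$ to each quotient $Q$ of $M$, functorially in the canonical surjections. We well-order the quotients and let $Q^*$ be the first one lying above $Q$. The module $U(D)$ becomes a submodule of $D\times\lim_{D'\triangleleft D}H(D')$, and $F(M)$ is the direct sum of the $\tau(K)$ over submodules $K\subseteq M$ and charts $\tau$ on $K$. The cardinal estimates still hold: $D$ has at most $2^{\|D\|}$ quotients, none larger than $D$, and the exponent in the definition of $\mu^\lambda_\xi$ allows for products. This proves Theorem~\ref{thm_Approx}.

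\section{Proof of Theorem \ref{thm_Main}}\label{sec_Main}

\subsection{Proof of Theorem \ref{thm_Positive}}

The argument follows the pattern of Reedy induction \cite[Chapter 15]{Hirschhorn}; see also Shulman~\cite{Shulman} for extensions of diagrams one layer at a time. Here, however, a layer is an arbitrary small category, with no control on its automorphisms or on descending chains of subobjects. Lemma~\ref{lem_Tower} will be used to cross each layer.

Assume WVP, and let $(\cL,\cR)$ be a lifting pair in a locally presentable category $\cK$. Let $\cI$ be a skeleton of the arrow category of $\cK$, and let $X,Y:\cI\to\cK$ be the domain and codomain functors. It suffices to factor $X\to Y$ through a functor on $\cI$, objectwise in $(\cL,\cR)$.

Let $\cC\subseteq\cI$ be small and full. A \textbf{factorization over $\cC$} is a functor $F:\cC\to\cK$ with natural transformations $\ell:X\restriction\cC\to F$ and $\rho:F\to Y\restriction\cC$ whose composite is the given one. For \emph{every} $a\in\cI$, define a colimit $P_F(a)$ and a limit $Q_F(a)$ by the following universal properties.
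\begin{itemize}
\item A morphism $s:P_F(a)\to E$ consists of $s_0:X(a)\to E$ and morphisms $s_\psi:F(c)\to E$, one for each $\psi:c\to a$ with $c\in\cC$, such that $s_{\psi v}=s_\psi F(v)$ for $v$ in $\cC$, and $s_\psi\ell_c=s_0X(\psi)$.
\item A morphism $z:W\to Q_F(a)$ consists of $z_0:W\to Y(a)$ and morphisms $z_u:W\to F(c)$, one for each $u:a\to c$ with $c\in\cC$, such that $z_{vu}=F(v)z_u$ for $v$ in $\cC$, and $\rho_cz_u=Y(u)z_0$.
\end{itemize}
If $\cC=\emptyset$, then $P_F=X$ and $Q_F=Y$. If $a\in\cC$, then $P_F(a)$ and $Q_F(a)$ are both $F(a)$.

Let $\cC\subseteq\cD$ be small and full. An \textbf{extension} of $F$ is a factorization $Z$ over $\cD$ that restricts to $F$. A morphism of extensions is a natural transformation under $X$ and over $Y$ that is the identity on $\cC$. The following facts are immediate from the universal properties.
\begin{enumerate}[label=(\alph*)]
\item\label{f_Maps} An extension $Z$ induces maps $P_F(a)\to P_Z(a)$ and $Q_Z(a)\to Q_F(a)$. A morphism of extensions $g$ induces maps $P_g(a)$ and $Q_g(a)$ compatible with these.
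\item\label{f_Terminal} $Z_0=Q_F\restriction\cD$ is an extension, and $Q_{Z_0}(a)\to Q_F(a)$ is an isomorphism.
\item\label{f_Limits} Fibre products of extensions, and limits of well-ordered inverse systems of extensions, are computed objectwise and are preserved by $Z\mapsto Q_Z(a)$.
\item\label{f_Unions} If $F$ is the union of an increasing chain of factorizations $F_\beta$, then $P_F(a)=\colim_\beta P_{F_\beta}(a)$ and $Q_F(a)=\lim_\beta Q_{F_\beta}(a)$.
\end{enumerate}

For the next two lemmas, fix small \emph{tight} subcategories $\cC\subseteq\cD$ and a factorization $F$ over $\cC$. A \textbf{problem} for an extension $Z$ consists of an object $b\in\cI$, a morphism $r:E\to B$ in $\cR$, and a commutative square
\[
\begin{array}{ccc}
P_F(b)&\overset{s}{\longrightarrow}&E\\
\big\downarrow&&\big\downarrow{\scriptstyle r}\\
P_Z(b)&\underset{t}{\longrightarrow}&B.
\end{array}
\]
A morphism of extensions $g:Z'\to Z$ \textbf{solves} the problem if the square obtained by replacing $t$ with $t\circ P_g(b)$ has a diagonal lift.

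\begin{lemma}\label{lem_OneProblem}
Every problem for $Z$ is solved by a morphism $g:Z^+\to Z$ such that $Q_g(a)\in\cR$ for all $a\in\cI$.
\end{lemma}

\begin{proof}
Call a morphism of $\cI$ \emph{old} if it has a $\cC$-route. For each $\psi:c\to b$ with $c\in\cD$ we have the component $t_\psi:Z(c)\to B$. If $\psi$ is old, write $\psi=\psi_1\psi_0$ through an object of $\cC$, and put
\[
s_\psi=s_{\psi_1}Z(\psi_0):Z(c)\to E.
\]
A morphism of routes does not change this composite, so by tightness of $\cC$ it depends only on $\psi$. For old $\psi$ we have $rs_\psi=t_\psi$ and $s_{\psi v}=s_\psi Z(v)$.

Let $Z^+(c)$ be the limit for which a morphism $W\to Z^+(c)$ consists of $z:W\to Z(c)$ and a family $e_\psi:W\to E$, indexed by all $\psi:c\to b$, such that
\[
re_\psi=t_\psi z\ \text{ for all }\psi,\qquad e_\psi=s_\psi z\ \text{ for old }\psi.
\]
A morphism $v:c\to c'$ acts by $\big(z,(e_\psi)_\psi\big)\mapsto\big(Z(v)z,(e_{\psi'v})_{\psi':c'\to b}\big)$. This respects the conditions, since $\psi'v$ is old whenever $\psi'$ is. So $Z^+$ is a functor, with a projection $g$ to $Z$. If $c\in\cC$, then every $\psi$ is old and we may take $Z^+(c)=Z(c)$. The pairs $\big(\ell_c,(s_0X(\psi))_\psi\big)$ define a natural transformation $X\restriction\cD\to Z^+$, which makes $Z^+$ an extension. The map $s_0$ and the projections $e_\psi:Z^+(c)\to E$ define a morphism $P_{Z^+}(b)\to E$, and this is the required lift.

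Now fix $a\in\cI$. A morphism $W\to Q_{Z^+}(a)$ consists of a morphism $z:W\to Q_Z(a)$ together with morphisms $e_{u,\psi}:W\to E$, indexed by the pairs $a\xrightarrow{u}c\xrightarrow{\psi}b$ with $c\in\cD$, such that
\begin{equation}\label{eq_Three}
e_{vu,\psi}=e_{u,\psi v},\qquad re_{u,\psi}=t_\psi z_u,\qquad e_{u,\psi}=s_\psi z_u\ \text{ if $\psi$ is old}.
\end{equation}
By tightness of $\cD$, the first condition says exactly that $e_{u,\psi}$ depends only on $\varphi=\psi u$; call it $e_\varphi$. For the same reason $t_\psi z_u$ depends only on $\varphi$, which gives a morphism $t_\varphi:Q_Z(a)\to B$.

Suppose $\varphi$ is old. Then it has a $\cD$-route with $\psi$ old, so the third condition prescribes $e_\varphi$. For any such route we have $s_\psi z_u=s_{\psi_1}z_{\psi_0u}$, and by tightness of $\cC$ this depends only on $\varphi$. So the prescription is consistent, and it satisfies the second condition. If $\varphi$ is not old, then none of its $\cD$-routes has $\psi$ old, and the third condition is vacuous.

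Let $\Phi$ be the set of morphisms $a\to b$ that have a $\cD$-route but are not old. We have shown that $Q_g(a)$ is the pullback of $r^\Phi:E^\Phi\to B^\Phi$ along $(t_\varphi)_{\varphi\in\Phi}$. By Fact~\ref{fact_Closure}, it lies in $\cR$.
\end{proof}

\begin{lemma}\label{lem_Step}
There is an extension $F'$ of $F$ to $\cD$ such that, for all $a\in\cI$, the map $P_F(a)\to P_{F'}(a)$ is in $\cL$ and the map $Q_{F'}(a)\to Q_F(a)$ is in $\cR$.
\end{lemma}

\begin{proof}
We build a tower of extensions, starting with the $Z_0$ of \ref{f_Terminal} and taking limits at limit stages. Given $Z_\xi$, consider the set of all problems for $Z_\xi$ with $b,r\in V_\xi$. Let $Z_{\xi+1}$ be the fibre product over $Z_\xi$ of the corresponding extensions $Z_\xi^+$ from Lemma~\ref{lem_OneProblem}. Then $Z_{\xi+1}\to Z_\xi$ solves all these problems. By \ref{f_Terminal}, \ref{f_Limits} and Fact~\ref{fact_Closure}, the map $Q_{Z_\xi}(a)\to Q_F(a)$ is in $\cR$ for all $\xi$ and $a$.

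The tower lies in the category of functors $\cD\to\cK$ under $X\restriction\cD$, which is locally presentable \cite[1.54, 1.57]{AR}. Let $\kappa$ be given by Lemma~\ref{lem_Tower}, and put $F'=Z_\kappa$. A section of a projection $Z_\mu\to Z_\kappa$ is automatically over $Y$ and is the identity on $\cC$, because the projection has these properties. So it is a morphism of extensions.

Consider any problem for $Z_\kappa$, and choose $\mu\ge\kappa$ with $b,r\in V_\mu$. The induced problem for $Z_\mu$ is solved by $Z_{\mu+1}\to Z_\mu$, which gives a lift $P_{Z_{\mu+1}}(b)\to E$. Let $\sigma:Z_\kappa\to Z_{\mu+1}$ be a section of the projection. Composing the lift with $P_\sigma(b)$ gives a lift in the original square. Hence $P_F(b)\to P_{F'}(b)$ lies in ${}^\square\cR=\cL$ for every $b$.
\end{proof}

To finish, take the chain $\langle\cC_\alpha\rangle$ of Lemma~\ref{lem_Tight}. Define factorizations $F_\alpha$ over $\cC_\alpha$ by recursion, using Lemma~\ref{lem_Step} at successors and unions at limits. By \ref{f_Unions} and Fact~\ref{fact_Closure}, for all $\alpha$ and $a$ we have
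\[
\big(X(a)\to P_{F_\alpha}(a)\big)\in\cL
\qquad\text{and}\qquad
\big(Q_{F_\alpha}(a)\to Y(a)\big)\in\cR .
\]
Once $a\in\cC_\alpha$, these are the maps $X(a)\to F_\alpha(a)\to Y(a)$. So $\bigcup_\alpha F_\alpha$ is a functorial factorization, and Theorem~\ref{thm_Positive} is proved.

Corollary~\ref{cor_Cotorsion} follows from Lemma~\ref{lem_CotorsionPair}, by factoring the morphisms $0\to M$ and $M\to0$.

\subsection{Proof of Theorem \ref{thm_Negative}}

The plan is to arrange that the middle object of every factorization of $\emptyset\to Y$ has vertices linked to all vertices, and that the most closely linked of these carry a canonical well-order.

For a $\cV$-graph $X$, write $|X|$ for the set of vertices and $X(x,y)\in\cV$ for the \textbf{link} from $x$ to $y$. A morphism $f:X\to Y$ consists of a function $|X|\to|Y|$ and morphisms $X(x,y)\to Y(fx,fy)$. The category of $\cV$-graphs is complete and cocomplete. Limits and colimits are computed on vertices as in sets. The link of a limit is the limit of the corresponding links. The link of $\colim_iX_i$ from $u$ to $v$ is
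\begin{equation}\label{eq_Colim}
\colim_i\coprod_{(x,y)\mapsto(u,v)}X_i(x,y).
\end{equation}
We regard a set $S$ as a \textbf{discrete} $\cV$-graph, in which all links are initial. A morphism $S\to X$ is then just a function $S\to|X|$. In particular, the small object argument applies to any set of morphisms with discrete domains.

For $U\in\cV$, let $d(U)$ be the least $\gamma$ for which there is a morphism $G_\gamma\to U$, or $\infty$ if there is none. The hypothesis on the $G_\gamma$ gives
\begin{equation}\label{eq_d}
d(\text{initial})=\infty,\qquad d(\text{terminal})=0,\qquad d(G_\gamma\times U)=\max\{\gamma,d(U)\}.
\end{equation}
For the first equation, note that a morphism from $G_\gamma$ to the initial object would give a morphism $G_\gamma\to G_{\gamma+1}$. Put $d_X(x,y)=d(X(x,y))$. Morphisms of $\cV$-graphs do not increase $d$.

Let $X\to W$ be injective on vertices, and call the vertices of $W$ outside $X$ \emph{new}. The morphism is \textbf{layered} if the new vertices can be divided into \emph{blocks}, each with a well-order $<$ and an ordinal \emph{level}, so that the following hold.
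\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} Links between vertices of $X$ are mapped isomorphically, and links from a vertex of $X$ to a new vertex are initial.
\item\label{L2} If $t,t'$ lie in one block of level $\gamma$, then $d_W(t,t')\in\{\gamma,\infty\}$ when $t<t'$, and $d_W(t,t')\in\{\gamma+1,\infty\}$ when $t\ge t'$.
\item\label{L3} If $t,t'$ lie in different blocks of the same level, then $W(t,t')$ or $W(t',t)$ is initial.
\end{enumerate}

\begin{lemma}\label{lem_Layered}
Pushouts and transfinite compositions of layered morphisms are layered, with no new levels.
\end{lemma}

\begin{proof}
By \eqref{eq_Colim}, a pushout preserves \ref{L1} and does not change the new vertices or the links between them. In a transfinite composition, \ref{L1} ensures that a link never changes once both of its vertices are present. Take the blocks of all the steps together. If $t$ appears at an earlier step than $t'$, then the link from $t$ to $t'$ is initial by \ref{L1}. This gives \ref{L3}.
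\end{proof}

\subsubsection*{The cells}
By recursion on $\alpha$ we define an ordinal $\gamma_\alpha$ and a set $J_\alpha$ of layered morphisms with discrete domains and with levels in $\{\gamma_\beta:\beta\le\alpha\}$. Write $J_{<\alpha}=\bigcup_{\beta<\alpha}J_\beta$. Let $\gamma_\alpha$ be the least ordinal that exceeds $\gamma_\beta+1$ for all $\beta<\alpha$, and also exceeds all ordinal values of $d_Y$ for all $\cV$-graphs $Y\in V_\alpha$. Let $\theta_\alpha$ be the least infinite regular cardinal $\ge|V_\alpha|$.

Suppose $f:S\to Y$ is given, where $S$ is discrete, $|Y|\neq\emptyset$, and $(S,Y,f)\in V_\alpha$. A \textbf{cell for $f$ at stage $\alpha$} is obtained in three steps.
\begin{enumerate}[label=(\roman*)]
\item Let $T$ be a well-ordered set of type $\theta_\alpha$, and choose a function $T\to|Y|$ that takes every value on a cofinal subset of $T$.
\item Use the small object argument to factor the resulting morphism from the discrete graph $S\sqcup T$ as
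\[
S\sqcup T\longrightarrow C^\circ\overset{q}{\longrightarrow}Y,
\]
where the first morphism is a transfinite composition of pushouts of members of $J_{<\alpha}$, and $q\in J_{<\alpha}^\square$. By Lemma~\ref{lem_Layered} the first morphism is layered. In particular, all links of $C^\circ$ that start in $T$ are initial.
\item Obtain $C$ from $C^\circ$ by replacing those links. For $t\in T$ and \emph{every} vertex $z$ of $C^\circ$, put
\[
C(t,z)=
\begin{cases}
G_{\gamma_\alpha}\times Y(qt,qz)&\text{if $z\in T$ and $t<z$},\\
G_{\gamma_\alpha+1}\times Y(qt,qz)&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
There is a morphism $C^\circ\to C$ that is the identity on vertices, and the second projections extend $q$ to a morphism $q:C\to Y$. The cell is the inclusion $S\to C$; its composite with $q$ is $f$.

The cell is layered. Its blocks are those of $C^\circ$, together with $T$ as the only block of level $\gamma_\alpha$. Condition \ref{L2} for $T$ follows from \eqref{eq_d}, because every ordinal value of $d_Y$ is below $\gamma_\alpha$. Let $J_\alpha$ consist, for each $f$ as above, of all the cells for $f$ at stage $\alpha$ that have least rank. Put
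\[
J=\bigcup_{\alpha\in\Ord}J_\alpha,\qquad \cR=J^\square,\qquad \cL={}^\square\cR .
\]
This is a lifting pair, and $J\subseteq\cL$.

\begin{lemma}\label{lem_RLP}
For every cell $S\to C$, the morphism $q:C\to Y$ belongs to $\cR$.
\end{lemma}

\begin{proof}
Say the cell is at stage $\alpha$. We show by induction on $\beta$ that $q\in J_\beta^\square$. Consider a square from a member $S'\to C'$ of $J_\beta$ to $q$, with top $u:S'\to C$ and bottom $v:C'\to Y$.

Suppose $\beta<\alpha$. Since $S'$ is discrete, $u$ factors through $C^\circ$. A lift into $C^\circ$ exists by step (ii), and it gives a lift into $C$.

Suppose $\beta\ge\alpha$, and let $T'$ and $C'^\circ$ be the data from which $C'$ was built. Choose a function $w:T'\to T$ with $qw=v\restriction T'$. If $\beta=\alpha$, choose $w$ strictly increasing. This can be done by recursion, because $T$ and $T'$ both have the regular order type $\theta_\alpha$, and each fibre of $q\restriction T$ is cofinal. By the induction hypothesis $q\in J_{<\beta}^\square$. So $(u,w):S'\sqcup T'\to C$ extends to a morphism $k:C'^\circ\to C$ over $Y$.

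It remains to define $k$ on the links $C'(t,z)$ with $t\in T'$. Such a link has a projection to $G_\delta$, where $\delta\in\{\gamma_\beta,\gamma_\beta+1\}$. Its target is
\[
C(kt,kz)=G_\varepsilon\times Y(vt,vz),\qquad\text{where }\varepsilon\in\{\gamma_\alpha,\gamma_\alpha+1\}.
\]
We claim that $\delta\ge\varepsilon$. This is clear unless $\beta=\alpha$ and $\delta=\gamma_\alpha$. In that case $z\in T'$ and $t<z$, so $wt<wz$ and $\varepsilon=\gamma_\alpha$. Hence there is a morphism $G_\delta\to G_\varepsilon$. Use it for the first component, and use $v$ for the second. This extends $k$ to a lift $C'\to C$.
\end{proof}

\begin{lemma}\label{lem_Factor}
Every morphism $X\to Y$ factors as a layered member of $\cL$ followed by a member of $\cR$. In particular, $(\cL,\cR)$ is a weak factorization system.
\end{lemma}

\begin{proof}
If $Y$ has no vertices, then the morphism is an isomorphism. Otherwise let $S=|X|$, let $S\to C$ be a member of $J$ that is a cell for $S\to Y$, and let $W=X\sqcup_SC$. Then $X\to W$ is layered and lies in $\cL$. The morphism $C\to W$ is bijective on vertices and lies over $Y$. Since the members of $J$ have discrete domains, every square from a member of $J$ to $W\to Y$ factors through $C\to Y$. So $W\to Y$ is in $\cR$ by Lemma~\ref{lem_RLP}.
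\end{proof}

\subsubsection*{The obstruction}
From now on, let $Y$ be the $\cV$-graph with two vertices in which all four links are terminal.

\begin{lemma}\label{lem_Fixed}
Suppose $\emptyset\to Z$ is in $\cL$ and $r:Z\to Y$ is in $\cR$. Then some vertex of $Z$ is fixed by all automorphisms of $Z$.
\end{lemma}

\begin{proof}
Call a vertex $x$ of $Z$ \emph{central} if $d_Z(x,z)<\infty$ for all $z\in|Z|$. We first show that central vertices exist. Let $S=|Z|$, and let $S\to C$ be a member of $J$ that is a cell for $S\to Y$, say at stage $\alpha$. Since $r\in\cR$, the morphism $S\to Z$ extends to $k:C\to Z$. Take any $t\in T$. As the links of $Y$ are terminal, $d_C(t,z)=\gamma_\alpha+1$ for all $z\in S$. So $kt$ is central.

Let $K$ be the set of central vertices $x$ for which $d_Z(x,x)$ is as small as possible. By Lemma~\ref{lem_Factor}, there is a factorization $\emptyset\to W\to Z$ with $\emptyset\to W$ layered and $W\to Z$ in $\cR$. Since $\emptyset\to Z$ is in $\cL$, the morphism $W\to Z$ has a section $i$. Neither morphism increases $d$, so $d_W(ix,iy)=d_Z(x,y)$ for all vertices $x,y$.

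By \ref{L2}, the blocks that meet $i[K]$ all have the same level $\gamma$, where $\gamma+1$ is the common value of $d_Z(x,x)$ on $K$. Also $d_Z(x,y)<\infty$ for all $x,y\in K$, so by \ref{L3} the set $i[K]$ lies in a single block. By \ref{L2} again, for $x,y\in K$ we have
\[
ix<iy\iff d_Z(x,y)<d_Z(x,x).
\]
So the relation on the right is a well-order of $K$. Both $K$ and this relation are defined from $d_Z$ alone. Every automorphism of $Z$ therefore fixes the least element of $K$.
\end{proof}

Let $\sigma$ be the involution of $Y$ that exchanges its two vertices. Suppose that $\emptyset\to Z\xrightarrow{r}Y$ is a factorization and that $\tilde\sigma$ is an automorphism of $Z$ with $r\tilde\sigma=\sigma r$. Then $\sigma$ fixes the image of the vertex given by Lemma~\ref{lem_Fixed}, which is impossible. This proves Theorem~\ref{thm_Negative}.

\subsection{Proofs of Theorem \ref{thm_Main} and Corollary \ref{cor_ZFC}}

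The implication \ref{m_WVP}$\Rightarrow$\ref{m_Pair} is Theorem~\ref{thm_Positive}, and \ref{m_Pair}$\Rightarrow$\ref{m_WFS}$\Rightarrow$\ref{m_Model} is immediate.

A weak factorization system $(\cL,\cR)$ on a complete and cocomplete category gives a model structure in which $\cL$ is the class of cofibrations, $\cR$ is the class of fibrations, and every morphism is a weak equivalence. A functorial factorization takes an automorphism of the arrow $\emptyset\to Y$ to an automorphism of its factorization. Since $2$-globular sets form a presheaf category, this gives \ref{m_Model}$\Rightarrow$\ref{m_Aut}.

Suppose WVP fails. Then $\Ord^{\mathrm{op}}$ embeds fully into the category of graphs, and hence into the category $\cV$ of directed multigraphs. So $\cV$ satisfies the hypothesis of Theorem~\ref{thm_Negative}. A $\cV$-graph is the same thing as a $2$-globular set: its $0$-cells are the vertices, and its $1$-cells and $2$-cells are the vertices and edges of the links. So \ref{m_Aut} fails. This completes the proof of Theorem~\ref{thm_Main}.

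For Corollary~\ref{cor_ZFC}, let $\cV$ be the ordered class $\Ord\cup\{\infty\}$, with a morphism $\gamma\to\delta$ exactly when $\gamma\ge\delta$. Products are suprema and coproducts are minima, so $\cV$ is complete and cocomplete. Take $G_\gamma=\gamma$. The category of $\cV$-graphs is the one described in the corollary, and the class $J$ is definable. Theorem~\ref{thm_Negative} and the second paragraph of this subsection give the required model structure.

\section{Generalizations and open problems}\label{sec_Open}

The proof of Theorem~\ref{thm_Positive} uses nothing about $\cI$, $X$ and $Y$ beyond the conclusion of Lemma~\ref{lem_Tight}. So under WVP, every natural transformation between functors $\cI\to\cK$ can be factored objectwise in a given lifting pair, whenever $\cK$ is locally presentable and $\cI$ is small or locally presentable.

The model categories constructed above have trivial homotopy categories, but this is easily changed. Let $\cK$ be one of them and let $\mathcal{M}$ be any model category. Then $\mathcal{M}\times\cK$ is Quillen equivalent to $\mathcal{M}$, and a functorial factorization on it would induce one on $\cK$. Thus every model category is Quillen equivalent to one without functorial factorizations. If WVP fails, the same is true within the class of locally presentable model categories.

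Our counterexamples are not additive, and we have not settled the following.

\begin{question}
Is it provable, without WVP, that every complete cotorsion pair of modules is functorially complete?
\end{question}

By Corollary~\ref{cor_Cotorsion}, a counterexample requires WVP to fail. By Theorem~\ref{thm_Approx}, its left class would still have functorial precovers and its right class functorial preenvelopes. Only the conditions on their kernels and cokernels could be at fault.

The category in Corollary~\ref{cor_ZFC} was built for the purpose. This leaves:

\begin{question}
Does ZFC prove that some model structure on the category of all topological spaces has no functorial factorization?
\end{question}

\appendix

\section{Splitting of towers under the Weak Vop\v{e}nka Principle}\label{app_Tower}

Let $A$ be a class. A cardinal $\kappa$ is \textbf{$A$-strong} if for every $\lambda>\kappa$ there is an elementary embedding $j$ from $V$ into a transitive class $M$ such that
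\[
\operatorname{crit}(j)=\kappa,\qquad j(\kappa)>\lambda,\qquad V_\lambda\subseteq M,\qquad j(A)\cap V_\lambda=A\cap V_\lambda .
\]
Here $j(A)=\bigcup_\alpha j(A\cap V_\alpha)$. Wilson's theorem~\cite{Wilson} states that WVP holds if and only if for every class $A$ there is an $A$-strong cardinal. The argument below is an adaptation to towers of the way such embeddings are used there to produce homomorphisms from small structures into large ones.

\begin{proof}[Proof of Lemma~\ref{lem_Tower}]
A locally presentable category has a full, limit-preserving embedding into the category of presheaves on a small category $\cE$ \cite[1.26]{AR}. So we may assume that the $Z_\xi$ are presheaves on $\cE$. Write $p_{\xi\zeta}:Z_\xi\to Z_\zeta$ for the projections. Let $T_\xi$ be the set that codes $\cE$ and the part of the tower indexed by the ordinals $\le\xi$. Let $A=\{(\xi,T_\xi):\xi\in\Ord\}$, and let $\kappa$ be $A$-strong.

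Fix $\mu\ge\kappa$. Choose $\lambda>\mu$ with $(\xi,T_\xi)\in V_\lambda$ for all $\xi\le\mu$, and let $j$ be as above. Then $j(T_\kappa)$ codes an inverse system of length $j(\kappa)+1$ whose last term is $j(Z_\kappa)$. Since $j(A)$ and $A$ agree on $V_\lambda$, its initial part of length $\mu+1$ is $T_\mu$.

In particular, for $\xi<\kappa$ we have $j(T_\xi)=T_\xi\in V_{j(\kappa)}$. By elementarity, $T_\xi\in V_\kappa$. Thus $j$ fixes all objects and morphisms of $\cE$, and all elements of $Z_\xi$ for $\xi<\kappa$.

Let $\pi:j(Z_\kappa)\to Z_\mu$ be the projection in the system $j(T_\kappa)$, and define
\[
\sigma:Z_\kappa\to Z_\mu,\qquad \sigma(z)=\pi(j(z)).
\]
Since $j$ fixes $\cE$ pointwise, $\sigma$ is a morphism of presheaves. For $\xi<\kappa$,
\[
p_{\mu\xi}\,\sigma(z)=j(p_{\kappa\xi})\big(j(z)\big)=j\big(p_{\kappa\xi}(z)\big)=p_{\kappa\xi}(z).
\]
Because $Z_\kappa=\lim_{\xi<\kappa}Z_\xi$, it follows that $p_{\mu\kappa}\,\sigma$ is the identity.
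\end{proof}

\end{document}
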